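\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tl}{\mathcal{T}_l(r,p,n)}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Vk}{V^{\otimes k}}
\newcommand{\La}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ct}{ct}

\title{\Large\bf Representation theory of Tanabe algebras for all parameters}
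\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra and Srivastava attached to the complex reflection group $G(r,p,n)$ a tower of Tanabe algebras $\Tl$, $l\in\frac12\Z_{\ge0}$. They classified the irreducible complex modules for $n\ge 2l$ and asked when these algebras are semisimple. We classify the irreducible modules and determine semisimplicity for all $l,r,p,n$, over an algebraically closed field of any characteristic. Over $\C$, the algebra is semisimple if and only if $n\ge 2l-1$ when $p=r$, and if and only if $n\ge\lceil l\rceil-r/p+1$ when $p<r$. Over $\C$ we also find, for all parameters, the dimensions of the irreducible modules, the quiver with relations and the blocks. Finally, we extend the Bratteli diagram and the action of the Jucys-Murphy elements to the whole semisimple range.
\end{abstract}

\section{Introduction}

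The partition algebra $\C A_k(n)$ of Jones \cite{J94} and Martin \cite{M94} maps onto the centralizer of the symmetric group $S_n$ on $\Vk$, where $V=\C^n$. This map is injective only for $n\ge2k$, and for smaller $n$ tensor space sees only a part of the representation theory. Martin and Saleur \cite{MSa} found the parameters at which the partition algebra is semisimple, and Martin \cite{M96} described the remaining cases. The algebras at half-integer levels were studied in \cite{M00,HR}. The corresponding results for the partition category are due to Comes and Ostrik \cite{CO}, with another proof by Brundan and Vargas \cite{BV}.

Tanabe \cite{T97} found a basis of the centralizer of $G(r,p,n)$ on $\Vk$. The case $p=1$ leads to the tonal partition algebras $P^r_k(\delta)$, studied by Kosuda \cite{K08} and Orellana \cite{O07}. Ahmed, Martin and Mazorchuk \cite{AMM} constructed their standard modules, and proved generic semisimplicity and, over $\C$ with $\delta\neq0$, the highest weight property. Ahmed, Benkart, King, Martin and Parker \cite{ABKMP} recently showed that $P^2_k(\delta)$ is semisimple over $\C$ for all $k$ if and only if $\delta\notin\Z_{\ge0}$. Related interpolation categories are treated by Mori \cite{Mo} and by Flake and Maassen \cite{FM}.

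For general $p$, Mishra and Srivastava \cite{MS} defined the Tanabe algebras $\Tl$. For $n\ge2l$ they parametrized the irreducible modules over $\C$, constructed the Bratteli diagram and computed the action of Jucys-Murphy elements. They left open the problem of finding a necessary and sufficient condition for semisimplicity. For $p>1$ the basis of $\Tl$ depends on $n$, so these algebras are not specializations of a single generic algebra.

In this paper we remove the restriction on $n$. Put $m=r/p$. Our starting point is that $\Tl$ is the preimage, in the tonal algebra $P^m_l(n)$, of the centralizer of $G(r,p,n)$. We prove the following.

\begin{enumerate}[(a)]
\item Over an algebraically closed field of any characteristic, for all $l,r,p,n$:
\begin{enumerate}[(i)]
\item A parametrization of the irreducible $\Tl$-modules. Besides those coming from tensor space, there is a second family, indexed by $m$-tuples of partitions (Theorem \ref{irr}).
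\item A necessary and sufficient condition for semisimplicity (Theorem \ref{ss}). Over $\C$ it is $n>\tau_l(m)$, where
\begin{equation}\label{tau}
\tau_l(1)=2l-2,\qquad \tau_l(m)=\lceil l\rceil-m\quad(m\ge2).
\end{equation}
We also obtain the exact criterion for each individual complex tonal algebra $P^m_l(\delta)$ (Corollary \ref{tonalss}), which contains the theorem of \cite{ABKMP}.
\end{enumerate}
\item Over $\C$:
\begin{enumerate}[(i)]
\item The quiver with relations of $\Tl$ and the dimensions of its irreducible modules, for all parameters (Theorem \ref{quiver}). For $p>1$ the algebra can be wild, and it need not be cellular or quasi-hereditary.
\item The blocks, for all parameters (Theorem \ref{blocks}).
\item The Bratteli diagram and the action of the Jucys-Murphy elements in the whole semisimple range (Theorem \ref{brat}). The tower now reaches level $\frac{n+1}2$ if $m=1$ and level $n+m-1$ if $m\ge2$, in place of $\lfloor\frac n2\rfloor$.
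\end{enumerate}
\end{enumerate}

One of our tools, Theorem \ref{red}, is a finite rank, characteristic free form of a decomposition found by Mori \cite{Mo} for wreath product categories. The shift of parameter that it contains at half-integer levels goes back to Martin \cite{M00}. For $p=1$ and integer $l$, the classification over $\C$ is in \cite{AMM}, and the quiver is implicit in \cite{Mo}. In positive characteristic we do not determine dimensions or blocks.

Section \ref{pre} collects known results. Section \ref{ta} relates Tanabe algebras to tonal algebras, and tonal algebras to the partition category. Sections \ref{secirr} and \ref{secss} prove (a), and Sections \ref{secq}, \ref{secb} and \ref{secbr} prove the three parts of (b).

\medskip
\noindent{\bf Conventions:}
\begin{enumerate}[(i)]
\item $r,p,m,n$ are positive integers with $r=pm$. We write $l=k+\ep/2$ with $k\in\Z_{\ge0}$ and $\ep\in\{0,1\}$, and we put $N=n-\ep$ and $[c]=\{1,\dots,c\}$.
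\item $F$ is an algebraically closed field of characteristic $q$, where $q=\infty$ stands for characteristic zero. Modules are finite dimensional left modules.
\item A partition $\ka$ is \emph{restricted} if $\ka_i-\ka_{i+1}<q$ for all $i$, and $\bar\ka=(\ka_2,\ka_3,\dots)$. For a tuple $\La=(\La^0,\La^1,\dots)$ of partitions, $|\La|=\sum|\La^i|$ and $\bar\La=(\overline{\La^0},\La^1,\dots)$.
\end{enumerate}

\section{Preliminaries}\label{pre}

\subsection{Partition algebra}

Let $A_k$ be the set of \emph{diagrams}, that is, set partitions of a top row $[k]$ and a bottom row $[k]'$. Let $A_{k+\frac12}\subseteq A_{k+1}$ consist of the diagrams with $k+1$ and $(k+1)'$ in one block. Write $|d|$ for the number of blocks of $d$. In the partition algebra $FA_l(\delta)$, the product of two diagrams is their concatenation $d_1\circ d_2$ times $\delta^c$, where $c$ counts the components lying in the middle row.

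The orbit basis is defined by $d=\sum x_{d'}$, summed over all coarsenings $d'$ of $d$. The product $x_{d_1}x_{d_2}$ is zero unless the bottom row of $d_1$ and the top row of $d_2$ carry the same set partition. In that case
\begin{equation}\label{mult}
x_{d_1}x_{d_2}=\sum_d(\delta-|d|)(\delta-|d|-1)\cdots(\delta-|d|-c+1)\,x_d,
\end{equation}
where $d$ runs over the diagrams obtained from $d_1\circ d_2$ by joining, in pairs, some top-only blocks of $d_1$ to bottom-only blocks of $d_2$; see \cite{BH} and \cite[Lemma 3.1]{MS}. For a set partition $\alpha$ of $[k+\ep]$, put $e_\alpha=x_d$, where $d$ has the blocks $B\cup B'$, $B\in\alpha$. The $e_\alpha$ are orthogonal idempotents with sum $1$.

We shall use twice the following fact. \emph{An algebra with integer structure constants which is not semisimple over $\C$ is not semisimple over $F$.} Indeed, its rational radical meets the $\Z$-form in a nonzero pure nilpotent ideal, and this ideal survives reduction.

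\subsection{Partition category}

Rule \eqref{mult} also holds for diagrams with rows of different lengths, that is, in the partition category. Take its parameter to be $t$, and let $1_b$ be the idempotent $e_\alpha$ for the partition of $[b]$ into singletons. Let $R_j(t)$ be the direct sum, over $0\le b,b'\le j$, of the spaces of morphisms $x$ with $x=1_bx1_{b'}$. This algebra has a basis $\{x_\pi\}$ indexed by the partial bijections $\pi$ between $[b]$ and $[b']$, viewed as diagrams. Every $e_\alpha$ is equivalent to $1_{|\alpha|}$. So $R_j(t)$ is Morita equivalent to the full subcategory on the objects $0,\dots,j$.

Modulo morphisms factoring through smaller objects, the endomorphism algebra of the object $b$ is $FS_b$. Hence the irreducible $R_j(t)$-modules are the $L(\rho)$, for $\rho$ restricted with $|\rho|\le j$, characterized by
$$1_bL(\rho)=0\quad(b<|\rho|),\qquad 1_{|\rho|}L(\rho)\cong D^\rho,$$
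where $D^\rho$ is the irreducible $FS_{|\rho|}$-module; see \cite{SS}. In characteristic zero, $L(\rho)$ is the head of a standard module $\Delta(\rho)$. This module is defined over $F[t]$, and $\dim1_b\Delta(\rho)=\binom b{|\rho|}\dim D^\rho$.

\begin{definition}\label{zig}
Let $\Gamma$ be a finite graph without loops, possibly with multiple edges, whose vertices are coloured black or white. Replace each edge by two opposite arrows. The algebra $\ZZ(\Gamma)$ is the path algebra of this quiver modulo the following relations.
\begin{enumerate}[(i)]
\item A path of length two is zero, unless it leaves a white vertex along an edge and returns along the same edge.
\item Any two such returning paths at the same white vertex are equal.
\item All paths of length three are zero.
\end{enumerate}
We write $\ZZ_s$ for $\ZZ(\Gamma)$ when $\Gamma$ is the path with vertices $0,1,\dots,s$ and only $0$ is black.
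\end{definition}

For a partition $\ka$ put $\ka[i]=(\ka_1+1,\dots,\ka_i+1,\ka_{i+2},\ka_{i+3},\dots)$. Then $\ka[0]=\bar\ka$, and the size $|\ka[i]|=|\ka|+i-\ka_{i+1}$ increases strictly with $i$. The next theorem is the truncation to the objects $0,\dots,j$ of the structure theorem for the partition category.

\begin{thm}[\cite{M96,CO,BV}]\label{known}
Let $q=\infty$.
\begin{enumerate}[(a)]
\item Suppose that $t\in\Z_{\ge0}$, that $\ka\vdash t$, and that $|\ka[i]|\le j$ exactly for $0\le i\le s$. Then $L(\ka[0]),\dots,L(\ka[s])$ are the irreducible modules of a block of $R_j(t)$. This block is Morita equivalent to $\ZZ_s$, with $L(\ka[i])$ at the vertex $i$. The composition factors of $\Delta(\ka[i])$ are $L(\ka[i])$ and, if $i<s$, $L(\ka[i+1])$, each occurring once.
\item Every other $L(\rho)$ equals $\Delta(\rho)$ and lies in a simple block.
\end{enumerate}
\end{thm}

\subsection{Young modules}

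For $t\in\Z$, let $K_j(t)\subseteq R_j(t)$ be the span of the $x_\pi$ having more than $t$ blocks. If $t<0$, this is all of $R_j(t)$. If $t\ge0$, let $M^{(t-b,1^b)}$ be the permutation $FS_t$-module on the injections $[b]\to[t]$. The $x_\pi$ with at most $t$ blocks act on these modules as the orbit sums of matrix units, and the others act as zero. Thus
\begin{equation}\label{quot}
R_j(t)/K_j(t)\cong\End_{S_t}\Big(\bigoplus_{b\le\min(j,t)}M^{(t-b,1^b)}\Big).
\end{equation}
If $t\ge2j-1$, then $K_j(t)$ is zero, or else $t=2j-1$ and $K_j(t)$ is spanned by the element $x$ attached to the empty partial bijection of $[j]$. In the second case \eqref{mult} gives
\begin{equation}\label{xsq}
x^2=(-1)^jj!\,x.
\end{equation}

For $\ka\vdash t$, let $W(\ka)$ be the irreducible polynomial $GL_{t+1}$-module of highest weight $\ka$. The Schur algebra is the endomorphism algebra of the sum of the permutation modules $M^\omega$, over the weights $\omega$. The indecomposable summands of this sum are the Young modules $Y^\ka$, and $Y^\ka$ corresponds to $W(\ka)$. It occurs $\dim W(\ka)_\omega$ times in $M^\omega$. The weight space $W(\ka)_{(1^t)}$ is $D^\ka$ if $\ka$ is restricted, and is zero otherwise \cite{G}. In characteristic zero $Y^\ka=D^\ka$ is the Specht module.

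\begin{lemma}\label{young}
The module $Y^\ka$ is a summand of the direct sum in \eqref{quot} if and only if $\bar\ka$ is restricted and $|\bar\ka|\le j$. The corresponding irreducible $R_j(t)$-module is $L(\bar\ka)$. Consequently $K_j(t)L(\rho)=0$ if and only if $|\rho|+\rho_1\le t$.
\end{lemma}

\begin{proof}
Suppose that $(t-b,1^b)$ is a weight of $W(\ka)$. Then $b\ge|\bar\ka|$, by dominance. If $q<\infty$, write $\ka=\ka'+q\ka''$ with $\ka'$ restricted. All entries of our weight after the first are less than $q$. So Steinberg's tensor product theorem \cite[II.3.17]{Ja} shows that $(|\ka''|,0,\dots,0)$ is a weight of $W(\ka'')$. Hence $\ka''$ has at most one row, and $\bar\ka$ is restricted.

Conversely, let $\bar\ka$ be restricted and put $b=|\bar\ka|$. The weight spaces of $W(\ka)$ with first entry $\ka_1$ form the irreducible $GL_1\times GL_t$-module of highest weight $\ka$ \cite[II.2.11]{Ja}. Therefore $W(\ka)_{(t-b,1^b)}\cong D^{\bar\ka}\ne0$. This also identifies the corresponding $R_j(t)$-module as $L(\bar\ka)$. Finally, $\rho=\bar\ka$ for some $\ka\vdash t$ exactly when $|\rho|+\rho_1\le t$.
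\end{proof}

The following is essentially the known criterion for partition algebras; compare \cite{MSa,BDK}.

\begin{lemma}\label{Rss}
Let $t\in\Z$, or let $q=\infty$ and $t\in F$. Then $R_j(t)$ is semisimple if and only if $q>j$ and $t\notin\{0,\dots,2j-2\}$ in $F$.
\end{lemma}

\begin{proof}
For $q=\infty$ this follows from Theorem \ref{known}, because the least value of $|\ka[1]|$ for $\ka\vdash t$ is $\lceil t/2\rceil+1$. Let $q<\infty$; we may assume $0\le t<q$. The conditions are necessary, since $FS_j$ is a quotient and since non-semisimplicity passes from $\C$ to $F$. If they hold, then $t\ge2j-1$. The quotient \eqref{quot} is semisimple by Maschke's theorem, and by \eqref{xsq} the ideal $K_j(t)$ is zero or spanned by an idempotent.
\end{proof}

\section{Tanabe algebras and tonal partition algebras}\label{ta}

For a block $B$ of a diagram, let $\partial B$ be the number of its top vertices minus the number of its bottom vertices. A diagram is \emph{$m$-tonal} if $m$ divides every $\partial B$. The tonal partition algebra $P^m_l(\delta)$ is the span of the $x_d$ with $d\in A_l$ an $m$-tonal diagram.

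\begin{definition}[{\cite[Section 3]{MS}}]
The \emph{Tanabe algebra} $\Tl\subseteq FA_l(n)$ is the span of the $x_d$ for which $d$ is $m$-tonal and at least one of the following holds:
\begin{enumerate}[(i)]
\item $d$ is $r$-tonal;
\item $|d|=n$, and the numbers $\partial B$ are all congruent modulo $r$;
\item $|d|>n$.
\end{enumerate}
\end{definition}

Write $\T=\Tl$ and $P=P^m_l(n)$, and let $K$ be the span of the $x_d\in P$ with $|d|>n$. Then $P^r_l(n)\subseteq\T$ and $K\subseteq\T\subseteq P$. Also $\T=P$ if $p=1$.

Let $V=F^n$. The space $\Vk$ has a basis $\{v_f\}$ indexed by the maps $f:[k]\to[n]$. When $\ep=1$, we identify $v_f$ with $v_f\otimes v_n$ and put $f(k+1)=n$. The usual action $\psi:FA_l(n)\to\End_{S_N}(\Vk)$ kills the $x_d$ with $|d|>n$. It sends the other $x_d$ bijectively to the orbit sums of matrix units.

Give $v_f$ the degree $(|f^{-1}(i)\cap[k]|)_{i\in[n]}$, and put
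$$Q(r,p)=(\Z/r\Z)^n/\langle(m,\dots,m)\rangle.$$
Let $E(r,p)$ be the algebra of $S_N$-endomorphisms of $\Vk$ that preserve the degree in $Q(r,p)$. Over $\C$, the group $Q(r,p)$ is the character group of the diagonal subgroup of $G(r,p,n)$. So $E(r,p)$ is then the centralizer of a group $G_l(r,p)$. This group is $G(r,p,n)$ if $\ep=0$, and is its subgroup $L(r,p,n)$ stabilizing the line $\C v_n$ if $\ep=1$.

\begin{lemma}\label{fibre}
We have $P/K\cong E(m,1)$ and $\T=\{x\in P\mid\psi(x)\in E(r,p)\}$. In particular, $\T/K\cong E(r,p)$.
\end{lemma}

\begin{proof}
Let $|d|\le n$. A matrix unit in $\psi(x_d)$ changes the degree by a vector whose entries are, in some order, the numbers $\partial B$ and $n-|d|$ zeros. This vector vanishes in $Q(r,p)$ exactly when $x_d$ is one of the basis elements of $\T$. An $S_N$-endomorphism preserves the degree if and only if every orbit sum occurring in it does. Apply this to $(r,p)$ and to $(m,1)$.
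\end{proof}

We next describe $P^m_l(\delta)$. The rest of this section applies to any modulus, and we shall also use it with $r$ in place of $m$.

For $a=(a_1,\dots,a_{m-1})\in\Z_{\ge0}^{m-1}$, put $|a|=\sum a_i$, $w(a)=\sum ia_i$ and $S_a=\prod S_{a_i}$. Call $a$ a \emph{type} if $w(a)\le k$ and, when $\ep=0$, also $w(a)\equiv k\pmod m$. For a type $a$ put
$$j(a)=\lfloor(k-w(a))/m\rfloor.$$

\begin{thm}\label{red}
The algebra $P^m_l(\delta)$ is Morita equivalent to
$$\prod_{\text{types }a}FS_a\otimes R_{j(a)}(\delta-\ep-|a|),$$
with one modification: if $\delta=0$ and $l$ is a positive multiple of $m$, then the factor for $a=0$ is truncated by the idempotent $1-1_0$. For $\delta=n$, the ideal $K$ corresponds to $\prod_aFS_a\otimes K_{j(a)}(N-|a|)$.
\end{thm}

\begin{proof}
Let $\alpha$ be a set partition of $[k+\ep]$. Call its blocks \emph{ordinary}, except for the block containing $k+1$ when $\ep=1$. Let $a_i(\alpha)$ and $b(\alpha)$ count the ordinary blocks of size congruent to $i\ne0$ and to $0$ modulo $m$, respectively. Fix an order on the ordinary blocks of each residue.

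An $m$-tonal diagram $d$ with top row $\alpha$ and bottom row $\beta$ joins the two non-ordinary blocks, if these are present. It matches the ordinary blocks of each nonzero residue bijectively, and it matches those of residue $0$ by a partial bijection $\pi$. Every such choice is $m$-tonal. So $e_\alpha P^m_l(\delta)e_\beta=0$ unless $a(\alpha)=a(\beta)=a$, and in that case
\begin{equation}\label{corner}
e_\alpha P^m_l(\delta)e_\beta\cong FS_a\otimes1_{b(\alpha)}R_{j(a)}(t)1_{b(\beta)},\qquad t=\delta-\ep-|a|.
\end{equation}
Only blocks of $\pi$ can be non-propagating, and $|d|=\ep+|a|+|\pi|$. Thus $\delta-|d|=t-|\pi|$. By \eqref{mult}, the isomorphisms \eqref{corner} therefore respect products. The assertion about $K$ follows as well.

A pair $(a,b)$ can come from some $\alpha$ only if $a$ is a type and $0\le b\le j(a)$. Conversely, given such a pair, take ordinary blocks of the least possible sizes. Put the remaining points in the non-ordinary block if $\ep=1$, and in any one block if $\ep=0$. This fails only if $(a,b)=(0,0)$ and $l$ is a positive integer. In that case $t=\delta$, and $1_0R_j(t)1_1R_j(t)1_0=F\delta1_0$ by \eqref{mult}. So omitting $1_0$ does not change the Morita class unless $\delta=0$.
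\end{proof}

For an $m$-tuple $\nu=(\nu^0,\dots,\nu^{m-1})$ of partitions, put
$$\|\nu\|=m|\nu^0|+\sum_{i=1}^{m-1}i|\nu^i|.$$
Let $X_l(m)$ be the set of $m$-tuples of restricted partitions such that $\|\nu\|\le k$ and, when $\ep=0$, also $\|\nu\|\equiv k\pmod m$. If $l$ is a positive integer and $n=0$ in $F$, we remove the empty tuple from $X_l(m)$. Let $L(\nu)$ be the $P$-module corresponding to $D^{\nu^1}\otimes\cdots\otimes D^{\nu^{m-1}}\otimes L(\nu^0)$.

\begin{cor}\label{tonalirr}
The irreducible $P$-modules are the $L(\nu)$ with $\nu\in X_l(m)$. We have $KL(\nu)\ne0$ if and only if $|\nu|+\nu^0_1>N$.
\end{cor}

\begin{proof}
Use Theorem \ref{red} and Lemma \ref{young}. In the modified factor, truncation kills exactly $L(\emptyset)$, which for $t=0$ in $F$ is supported on $1_0$.
\end{proof}

With $\tau_l(m)$ as in \eqref{tau}, put
$$I_l(m)=\{z\in\Z\mid z_0\le z\le\tau_l(m)\},\qquad
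z_0=\begin{cases}0,&\text{if }l\in m\Z,\\1,&\text{otherwise.}\end{cases}$$

\begin{cor}\label{tonalss}
Let $\delta\in\Z$, or let $q=\infty$ and $\delta\in F$. Then $P^m_l(\delta)$ is semisimple if and only if $q>k$ and $\delta\notin I_l(m)$ in $F$.
\end{cor}

\begin{proof}
The algebra has $FS_k$ as a quotient, so we may assume $q>k$. Then every $FS_a$ is semisimple. The modified factor is not semisimple, because $1_1R_j(0)1_1\cong F[y]/(y^2)$; and when this factor occurs we have $0\in I_l(m)$. By Lemma \ref{Rss} it remains to prove that
\begin{equation}\label{interval}
I_l(m)=\{\ep+|a|+i\mid a\text{ a type},\ 0\le i\le2j(a)-2\}.
\end{equation}
This is clear for $m=1$. Let $m\ge2$. If $j=j(a)\ge1$, then
$$\ep+|a|+2j-2\le\ep+k-mj+2j-2\le\ep+k-m.$$
The value $0$ occurs on the right of \eqref{interval} exactly when $l$ is a positive multiple of $m$. For $1\le z\le k+\ep-m$, choose $\alpha$ with one ordinary block of size $m$ and $z$ further blocks. Then $z=\ep+|a(\alpha)|+b(\alpha)-1$ with $1\le b(\alpha)\le j(a(\alpha))$. So $z$ occurs.
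\end{proof}

\section{Irreducible modules of Tanabe algebras}\label{secirr}

Let $\Y_l(r)$ be the set of $r$-tuples $\La$ of partitions, indexed by $\Z/r\Z$, with $|\La|=N$. When $\ep=1$, an element of $\Y_l(r)$ carries in addition a \emph{colour} in $\Z/r\Z$. Call $\La$ \emph{admissible} if $\bar\La\in X_l(r)$ and, when $\ep=1$, the colour is $k-\|\bar\La\|$ modulo $r$.

The group $C=m\Z/r\Z$, of order $p$, acts on $\Y_l(r)$ by $(g\La)^{i+g}=\La^i$; it also adds $g$ to the colour. Let $[\La]$ and $C_\La$ denote the orbit and the stabilizer. Note that $C_\La$ is trivial when $\ep=1$. Define
\begin{align*}
\Omega_l&=\{([\La],\chi)\mid\La\in\Y_l(r)\text{ admissible},\ \chi\in\Hom(C_\La,F^\times)\},\\
\Xi_l&=\{\nu\in X_l(m)\mid|\nu|+\nu^0_1>N\}.
\end{align*}

Consider $(\Z/r\Z)^n$-graded $FS_N$-modules, where $S_N$ permutes the degrees. Such a module amounts to a module over the stabilizer of one degree in each orbit. For $\La\in\Y_l(r)$, choose a degree $\gamma$ with $|\La^i|$ of its first $N$ coordinates equal to $i$, and with $\gamma_n$ equal to the colour if $\ep=1$. Let $Y^\La$ be the graded module supported on the orbit of $\gamma$ whose component at $\gamma$ is $\bigotimes_iY^{\La^i}$.

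The $Y^\La$ are indecomposable and pairwise non-isomorphic. Write $\langle g\rangle$ for the shift of degrees by $(g,\dots,g)$; then $Y^\La\langle g\rangle\cong Y^{g\La}$. Permuting the tensor factors gives an action of $C_\La$ on $Y^\La$. It commutes with $S_N$, and $g$ shifts degrees by $(g,\dots,g)$. Over $\C$, the $Y^\La$ are the irreducible $G_l(r,1)$-modules.

\begin{lemma}\label{summands}
The indecomposable graded summands of $\Vk$ are the $Y^\La$ with $\La$ admissible. The irreducible $P^r_l(n)$-module corresponding to $Y^\La$ is $L(\bar\La)$.
\end{lemma}

\begin{proof}
Use the notation of Theorem \ref{red} for the modulus $r$. The space $e_\alpha\Vk$ is spanned by the $v_f$ whose nonempty fibres are the blocks of $\alpha$. Put $a=a(\alpha)$, $b=b(\alpha)$ and $t=N-|a|$. If $b>t$, the space is zero. Otherwise it is supported on one orbit of degrees, with $\gamma_n=k-w(a)$ if $\ep=1$. Its component over the stabilizer $S_t\times S_a$ is $M^{(t-b,1^b)}\otimes FS_a$. Under \eqref{corner}, the tonal algebra acts on the first factor through \eqref{quot}, and on the second by multiplication on the side opposite to the stabilizer. Now apply Lemma \ref{young}. Recall also that the summands of $FS_c=M^{(1^c)}$ are the $Y^\ka$ with $\ka$ restricted, and that $Y^\ka$ corresponds to $D^\ka$.
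\end{proof}

\begin{thm}\label{irr}
For all $l,r,p,n$ and $F$, the irreducible $\Tl$-modules are parametrized by $\Omega_l\sqcup\Xi_l$, as follows.
\begin{enumerate}[(a)]
\item Those killed by $K$ are the irreducible $E(r,p)$-modules. There is one such module $L(\La,\chi)$ for each $([\La],\chi)\in\Omega_l$.
\item The others are the restrictions to $\T$ of the $P$-modules $L(\nu)$, $\nu\in\Xi_l$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $M=\Vk$. A map preserving the $Q(r,p)$-degree is uniquely a sum of homogeneous maps of degrees $(g,\dots,g)$, $g\in C$. These degrees are fixed by $S_N$. Hence
$$E(r,p)=\bigoplus_{g\in C}\Hom(M,M\langle g\rangle),$$
with $\Hom$ taken in the category of $(\Z/r\Z)^n$-graded $FS_N$-modules. Let $\mathcal R$ be the sum of the subspaces $\rad(M,M\langle g\rangle)$ given by the radical of this category. It is an ideal. It is nilpotent, because $\End(\bigoplus_gM\langle g\rangle)$ is finite dimensional.

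Decompose $M$ as in Lemma \ref{summands}, and let $e,e'$ be the projections onto summands $Y^\La,Y^{\La'}$. If $[\La]=[\La']$, then $e$ and $e'$ are equivalent in $E(r,p)$. Otherwise $eE(r,p)e'\subseteq\mathcal R$. Moreover, $\Hom(Y^\La,Y^\La\langle g\rangle)$ modulo the radical is zero for $g\notin C_\La$. For $g\in C_\La$ it is spanned by the action of $g$. So $E(r,p)/\mathcal R$ is Morita equivalent to $\prod_{[\La]}FC_\La$, and (a) follows from Lemma \ref{fibre}.

(b) Let $L$ be an irreducible module for $P$ or for $\T$ with $KL\ne0$. The vectors killed by $K$ form a proper submodule, so $Kv=L$ for every nonzero $v\in L$. In particular, an irreducible $P$-module of this kind stays irreducible over $\T$.

If instead $L$ is a $\T$-module, fix $v\neq0$ and define $y(xv)=(yx)v$ for $y\in P$ and $x\in K$. This is well defined: if $xv=0$, then $K(yx)v\subseteq Kxv=0$, so $(yx)v=0$. It is the unique extension of the action of $K$ to $P$, and it agrees with the given action of $\T$. Thus restriction is a bijection between the two sets of isomorphism classes. Now apply Corollary \ref{tonalirr}.
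\end{proof}

Over $\C$, let $V^{(\La,\chi)}$ be the $\chi$-eigenspace of $C_\La$ on $Y^\La$. It is an irreducible $G_l(r,p)$-module, and $L(\La,\chi)$ is its multiplicity space in $\Vk$. For $n\ge2l$ the set $\Xi_l$ is empty, and we recover \cite[Theorem 6.4]{MS}.

\section{Semisimplicity of Tanabe algebras}\label{secss}

\begin{thm}\label{ss}
The algebra $\Tl$ is semisimple over $F$ if and only if all of the following hold:
\begin{enumerate}[(i)]
\item $n>\tau_l(m)$;
\item $q>k$;
\item if $q<\infty$, then no element of $I_l(r)$ is congruent to $n$ modulo $q$;
\item $(l,r,p,n,q)\ne(1,2,2,2,2)$.
\end{enumerate}
In particular, it is semisimple over $\C$ if and only if $n>\tau_l(m)$.
\end{thm}

\begin{proof}
If (i) fails, then $n\in I_l(m)$, so $P$ is not semisimple over $\C$. Over $\C$ the quotient $P/K$ is semisimple, so $\rad P\subseteq K\subseteq\T$. Hence $\T$ is not semisimple over $\C$, and therefore not over $F$. Next, $\T$ contains the permutation diagrams, so the quotient map $FA_l(n)\to FS_k$ is surjective on $\T$. This shows that (ii) is necessary. From now on we assume (i) and (ii).

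By (i) and \eqref{interval},
\begin{equation}\label{big}
N-|a|\ge2j(a)-1\quad\text{for every type $a$ with }j(a)\ge1.
\end{equation}
By \eqref{xsq}, and since $R_0(t)=F$, each ideal $K_{j(a)}(N-|a|)$ is therefore zero or spanned by an idempotent. So, by \eqref{corner}, $K$ is a product of matrix algebras over some of the semisimple algebras $FS_a$. It follows that $\T\cong K\times E(r,p)$, and that $\T$ is semisimple if and only if $E(r,p)$ is. We have
\begin{equation}\label{prod}
E(r,p)\cong\prod_{\bar\gamma}\End_{S_{\bar\gamma}}(\Vk_{\bar\gamma}),
\end{equation}
where $\bar\gamma$ runs over representatives of the $S_N$-orbits on $Q(r,p)$, and $S_{\bar\gamma}$ is the stabilizer.

If $q>n$, then \eqref{prod} is semisimple by Maschke's theorem. In this case (iv) holds, and so does (iii), because $\tau_l(r)\le\tau_l(m)<n<q$. The case $p=1$ is Corollary \ref{tonalss}. So let $p\ge2$ and $k<q\le n$. An $r$-tonal diagram then has no singleton blocks, so it has at most $k+\ep\le n$ blocks. Thus $E(r,1)\cong P^r_l(n)$, which is semisimple exactly when (iii) holds. We compare \eqref{prod} with the same decomposition of $E(r,1)$.

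Call $\gamma\in(\Z/r\Z)^n$ \emph{occupied} if $\Vk_\gamma\ne0$. The coordinates of such a $\gamma$, taken in $\{0,\dots,r-1\}$, have sum at most $k$. If $\bar\gamma$ has exactly one occupied lift $\gamma$, then $S_{\bar\gamma}=S_\gamma$, and the two algebras have the same factor there.

Suppose that $\bar\gamma$ has two occupied lifts $\gamma\ne\gamma'$. They differ in every coordinate. Each nonzero value is taken by $\gamma$ at most $k$ times. So is the value $0$, because $\gamma'$ is nonzero wherever $\gamma$ is zero. Hence $|S_\gamma|$ is prime to $q$, and the factor of $E(r,1)$ at $\gamma$ is semisimple.

Put $u=[S_{\bar\gamma}:S_\gamma]$. The multiset of coordinates of $\gamma$ is invariant under the subgroup of order $u$ in $C$. It is therefore a union of $n/u$ cosets of this subgroup, and
$$n>k\ge\frac nu\cdot\frac ru\binom u2=\frac{nr(u-1)}{2u}\ge\frac{n(u-1)}2.$$
Thus $u\le2$, and the factor of $E(r,p)$ at $\bar\gamma$ is semisimple unless $u=q=2$. If $u=q=2$, then $k\le1$, and the displayed inequality forces $k=1$ and $n=r=p=2$. Also $\ep=0$, since otherwise $S_N$ is trivial.

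So, if (iv) holds, then $E(r,p)$ is semisimple if and only if $E(r,1)$ is. If (iv) fails, then $E(2,2)\cong FS_2$ in characteristic two, which is not semisimple.
\end{proof}

\section{Quiver of Tanabe algebras}\label{secq}

For the rest of the paper $F=\C$. For an admissible $\mu\in\Y_l(m)$, put
$$\mu[i]=(\mu^0[i],\mu^1,\dots,\mu^{m-1}),$$
and let $\ell(\mu)$ be the largest $i$ with $\mu[i]\in X_l(m)$. Call $\mu$ \emph{singular} if $\ell(\mu)\ge1$.

By Theorems \ref{known} and \ref{red}, each admissible $\mu$ gives a block of $P$ Morita equivalent to $\ZZ_{\ell(\mu)}$, with irreducible modules $L(\mu[i])$, $0\le i\le\ell(\mu)$. All other blocks of $P$ are simple. The irreducible modules killed by $K$ are exactly the $L(\mu[0])=L(\bar\mu)$.

Let $[\La,\chi:\mu]$ be the multiplicity of $Y^\mu$ in the restriction of $V^{(\La,\chi)}$ to the subgroup $G_l(m,1)$ of $G_l(r,p)$. We write $s_\ka$ for Schur functions, $\mathsf p_c$ for power sums, and $\mathsf p_c[\theta]$ for plethysm.

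\begin{lemma}\label{branch}
Let $\La$ and $\mu$ be admissible. Put $u=|C_\La|$ and $\theta_i=\prod_{c=0}^{p/u-1}s_{\La^{i+cm}}$, and let $o(g)$ denote the order of $g$. Then
\begin{equation}\label{bformula}
[\La,\chi:\mu]=\frac1u\sum_{g\in C_\La}\chi(g)^{-1}\prod_{i=0}^{m-1}\big\langle\mathsf p_{o(g)}[\theta_i]^{u/o(g)},s_{\mu^i}\big\rangle.
\end{equation}
For $u=1$ this is a product of Littlewood-Richardson coefficients.
\end{lemma}

\begin{proof}
Restriction to $G_l(m,1)$ reduces the degrees modulo $m$. A component of $Y^\La$ then becomes the tensor product, over $0\le i<m$, of the induction products of the $Y^{\La^{i+cm}}$, $0\le c<p$. The $i$-th factor is the $u$-th induction power of a module with Frobenius characteristic $\theta_i$. An element $g\in C_\La$ permutes these $u$ copies in $u/o(g)$ cycles of length $o(g)$. Its trace on the multiplicity space of $Y^{\mu^i}$ is therefore the $i$-th inner product in \eqref{bformula}; see \cite[Chapter I, Appendix A]{Mac}. Now project onto the $\chi$-eigenspace. If $\ep=1$ and the product is nonzero, then admissibility makes the two colours congruent modulo $m$, as required.
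\end{proof}

\begin{definition}
The graph $\Gamma_l(r,p,n)$ has black vertices $\Omega_l$ and white vertices $\Xi_l$. For each singular $\mu$, it has one edge from $\mu[i]$ to $\mu[i+1]$ for $1\le i<\ell(\mu)$, and $[\La,\chi:\mu]$ edges from $\mu[1]$ to each $([\La],\chi)$. There are no other edges.
\end{definition}

Let $\Delta(\nu)$ be the $P$-module obtained from $\Delta(\nu^0)$ through \eqref{corner}, just as $L(\nu)$ is obtained from $L(\nu^0)$. It is defined over $\C[\delta]$. To find its dimension, count the set partitions $\alpha$ with $|\nu^0|$ marked ordinary blocks of residue $0$. This gives
\begin{equation}\label{dim}
\dim\Delta(\nu)=k!\,[x^k]\;e^{\ep x+\phi_0(x)}\prod_{i=0}^{m-1}\frac{\dim D^{\nu^i}}{|\nu^i|!}\,\phi_i(x)^{|\nu^i|},
\qquad
\phi_i(x)=\sum_{\substack{c\ge1\\c\equiv i\ (\mathrm{mod}\ m)}}\frac{x^c}{c!}.
\end{equation}
For $r$-tuples we use the same notation with the modulus $r$.

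\begin{thm}\label{quiver}
Let $l,r,p,n$ be arbitrary.
\begin{enumerate}[(a)]
\item The algebra $\Tl$ is Morita equivalent to $\ZZ(\Gamma_l(r,p,n))$.
\item The dimensions of its irreducible modules are given by \eqref{dim} and
\begin{align*}
\dim L(\mu[i])&=\sum_{c=i}^{\ell(\mu)}(-1)^{c-i}\dim\Delta(\mu[c]),\\
\dim L(\La,\chi)&=\sum_{\substack{\La'\in[\La]\\ \text{admissible}}}\ \sum_{c=0}^{\ell(\La')}(-1)^c\dim\Delta(\La'[c]).
\end{align*}
For every $\nu\in\Xi_l$ not of the form $\mu[i]$, we have $L(\nu)=\Delta(\nu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $J=\rad P$, so that $J\subseteq K$. By the Wedderburn-Malcev theorem we can write $P=(\Sigma_0\times\Sigma_1)\oplus J$, with semisimple algebras $\Sigma_0,\Sigma_1$ and $K=\Sigma_1\oplus J$. The map $\psi$ identifies $\Sigma_0$ with $E(m,1)$. Let $\Sigma_0'\subseteq\Sigma_0$ correspond to $E(r,p)$. By Lemma \ref{fibre},
$$\T=(\Sigma_0'\times\Sigma_1)\oplus J.$$
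Choose one primitive idempotent $e_v$ in each simple factor of $\Sigma_0'\times\Sigma_1$. These factors are indexed by the vertices $v$ of the graph. With $e=\sum e_v$, the algebra $\T$ is Morita equivalent to $e\T e=\bigoplus_v\C e_v\oplus eJe$.

If $v$ is white, then $e_v$ is primitive in $P$. If $v=([\La],\chi)$ is black, then $e_v\Vk\cong V^{(\La,\chi)}$. So $e_v$ is a sum of orthogonal primitive idempotents $\eta$ of $\Sigma_0$, and exactly $[\La,\chi:\mu]$ of them belong to $L(\bar\mu)$. If $\mu$ is not singular, such an $\eta$ lies in a simple block of $P$, and $\eta J=J\eta=0$. The remaining $\eta$ correspond to the edges at $v$.

Thus $eJe$ is the radical of the algebra obtained from $\prod_{\mu\text{ singular}}\ZZ_{\ell(\mu)}$ by repeating the vertex $0$ of $\ZZ_{\ell(\mu)}$ once for each edge from $\mu[1]$ to a black vertex. There is at least one such edge, since $Y^\mu$ occurs in $\Vk$. The radical of $\ZZ_s$ has as a basis its arrows and one returning path at each of $1,\dots,s$. Hence $eJe$ has a basis consisting of two arrows for each edge of the graph and one element $z_w$ for each non-isolated white vertex $w$.

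A product of two arrows through a black vertex is zero unless both belong to the same $\eta$, that is, to the same edge. In that case it is $z_w$, where $w$ is the white end of the edge. All other products are those of $\ZZ_{\ell(\mu)}$. This is the multiplication table of $\ZZ(\Gamma_l(r,p,n))$.

(b) The first formula and the last assertion follow from Theorem \ref{known}. The module $V^{(\La,\chi)}$ occurs once in $Y^{\La'}$ for each $\La'\in[\La]$, and in no other irreducible $G_l(r,1)$-module. By Lemma \ref{summands}, an admissible $Y^{\La'}$ occurs $\dim L(\La'[0])$ times in $\Vk$. Now apply the first formula with the modulus $r$.
\end{proof}

\begin{cor}
The cube of the radical of $\Tl$ is zero. The algebra has finite representation type if and only if every component of $\Gamma_l(r,p,n)$ is a simply laced Dynkin diagram. It is wild if and only if some component is neither a Dynkin nor an extended Dynkin diagram.
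\end{cor}

\begin{proof}
Write $\ZZ=\ZZ(\Gamma_l(r,p,n))$; its radical has cube zero. For a non-isolated white vertex $w$, the coefficient of $z_w$ gives a perfect pairing between $e_w\ZZ$ and $\ZZ e_w$. So $\ZZ e_w$ is injective, with socle $\C z_w$. An indecomposable module on which $z_w$ acts nontrivially contains $\ZZ e_w$, and hence equals it. The $z_w$ span $\rad^2\ZZ$, so $\ZZ$ has the same representation type as $\ZZ/\rad^2\ZZ$. The graph is bipartite, so the separated quiver of $\ZZ/\rad^2\ZZ$ has two copies of it as underlying graph. The standard criterion for algebras with radical square zero applies; see \cite[Section X.2]{ARS}.
\end{proof}

\begin{example}\label{ex}
(a) Consider $\T_2(3,3,2)$, of dimension $10$. The black vertices are the three irreducible modules of $G(3,3,2)\cong S_3$, and the white vertices are $(2)$ and $(1,1)$. The only singular label is $\mu=(1,1)$, with $\mu[1]=(2)$. So there are two edges, joining $(2)$ to the sign module and to the two-dimensional module. The Cartan matrix of this block has rows $(1,1,0)$, $(1,2,1)$, $(0,1,1)$, and its determinant is zero. Hence the algebra is neither cellular nor quasi-hereditary.

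(b) Let $m,p\ge2$, $n\ge5$ and $l=n+m$. The labels with $|\mu^1|=n$ are all singular. They give a component of the graph isomorphic to the part of Young's lattice between the sizes $n-1$ and $n$. Its spectral radius is $\sqrt n>2$, so the algebra is wild.
\end{example}

\section{Blocks of Tanabe algebras}\label{secb}

By Theorem \ref{quiver}, the blocks of $\T$ are the components of $\Gamma_l(r,p,n)$. The isolated vertices give simple blocks. Every other component contains $\mu[1]$ for some singular $\mu$, and formula \eqref{bformula} tells us which black vertices are attached to $\mu[1]$. It remains to decide when two singular labels $\mu,\mu'$ are \emph{linked}, meaning that $\mu[1]$ and $\mu'[1]$ lie in one component. For $p=1$, distinct labels are never linked.

The \emph{type} of $\mu$ is $a=(|\mu^1|,\dots,|\mu^{m-1}|)$. Put
$$a_0=|\mu^0|=N-|a|,\qquad j=j(a),\qquad h=a_0+1-j.$$
Since $|\mu^0[1]|=a_0+1-\mu^0_2$, the label $\mu$ is singular if and only if $\mu^0_2\ge h$. So singular labels of type $a$ exist if and only if $a_0\ge\max(0,2h)$.

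\begin{thm}\label{blocks}
Let $p\ge2$. Linked labels have the same type. Conversely, all singular labels of a type $a$ are linked, unless $l$ is an integer and one of the following holds.
\begin{enumerate}
\item[(E1)] $p=2$, $h\ge2$, $n=2h+2$, $a_0=2h$, and $a_i=2$ for some $i\ne0$.
\item[(E2)] $n=2$, some $a_i$ equals $2$, and either $p=2$, or $p=4$ and $j$ is even.
\item[(E3)] $n=p=3$, some $a_i$ equals $3$, and $3$ divides $j$.
\item[(E4)] $n=4$, $p=2$, and $j$ and all the $a_i$ are even.
\end{enumerate}
In (E2)--(E4), the index $i=0$ is included. In case (E1) there are two singular labels, and they are not linked. In cases (E2)--(E4), let $U$ be the normal subgroup of order $n$ in $S_n$. Then two singular labels are linked if and only if $U\cap(S_{a_0}\times S_a)$ acts trivially on both, or on neither, of their modules $\bigotimes_iY^{\mu^i}$.
\end{thm}

\begin{proof}
For $0\le i<m$ and $0\le c<p$, say that the boxes of $\La^{i+cm}$ have \emph{class} $i$ and \emph{level} $c$. If $[\La,\chi:\mu]\ne0$, then $\La$ has $a_i$ boxes of class $i$. This proves the first assertion. Fix $a$, and let $\sigma$ be the sum of the levels of all boxes of $\La$. Then $\|\bar\La\|=w(a)+m(\sigma+p|\overline{\La^0}|)$. So $\La$, with the appropriate colour, is admissible if and only if
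\begin{equation}\label{adm}
\sigma+p|\overline{\La^0}|\le j,\qquad\text{and}\quad\sigma\equiv j\pmod p\ \text{ when }\ep=0.
\end{equation}

A \emph{pattern} prescribes the multiset of levels in each class. Call it \emph{rigid} if $\ep=1$, or if no nonzero translation of $\Z/p\Z$ preserves all these multisets. An admissible $\La$ with a rigid pattern has trivial $C_\La$. It therefore links all the singular $\mu$ for which each $s_{\mu^i}$ occurs in $\prod_cs_{\La^{i+cm}}$. We also use the following observation.

\begin{quote}
$(*)$ Suppose that the levels in class $i$ are not all equal, and that $\ka,\ka'\vdash a_i$ differ by moving one box. Then there are partitions $\La^{i+cm}$ of the prescribed sizes such that both $s_\ka$ and $s_{\ka'}$ occur in $\prod_cs_{\La^{i+cm}}$.
\end{quote}
Indeed, the sizes define a proper Young subgroup $H$ of $S_{a_i}$. By Young's rule, $\Ind_H^{S_{a_i}}1$ contains $M^{(a_i-1,1)}$. Hence $\Ind\Res_HY^\ka$ contains $Y^\ka\otimes M^{(a_i-1,1)}$, which contains $Y^{\ka'}$.

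\smallskip
\noindent{\it The general case.} Assume that none of (E1)--(E4) holds, and that there are at least two singular labels. In particular $j\ge1$.

First let $n=2$ and $\ep=0$, so that some $a_i$ equals $2$. Take $c\in[p]$ with $c\equiv j\pmod p$. Use the levels $\{0,c\}$ if $c\notin\{p/2,p\}$, and $\{1,c-1\}$ otherwise. Outside (E2), this pattern is rigid and non-constant, and it satisfies \eqref{adm}. So it links the two labels.

Now let $n\ge3$ or $\ep=1$, and put $h^+=\max(h,0)$. A \emph{move} takes the last box of the last row of one component to its first row. We apply moves to $\mu^0$ until it becomes $(a_0-h^+,h^+)$, and then to the other components until each has at most one row. All labels met are singular, and the final label depends only on $a$. So it suffices to show that each move links. In the patterns below, boxes not mentioned have level $0$. In an unchanged class $i$, the $\La^{i+cm}$ are chosen so that $s_{\mu^i}$ occurs in their product.

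{\it Case (i): a move in $\mu^0$, with $h\ge2$.} Since $\mu^0_1\ge h$, there is a horizontal strip $\mu^0/\rho$ of size $h-1$ containing the box to be moved. After the move, the complement of $\rho$ is still a horizontal strip. Take $\La^0=(h-1)$ and $\La^m=\rho$, and apply Pieri's rule. Here $\sigma=j$. The pattern is rigid, because $a_0\ge2h$ gives $j>h-1$.

{\it Case (ii): a move in $\mu^0$, with $h\le1$.} Here $j\ge a_0\ge2$. Put $c=1$ if $\ep=1$. Otherwise take $c\in[p]$ with $a_0-2+c\equiv j\pmod p$. In both cases $a_0-2+c\le j$. Give class $0$ one box of level $0$, one of level $c$ modulo $p$, and $a_0-2$ boxes of level $1$. If $a_0=2$ and $c=p$, use instead the levels $\{0,1\}$ in class $0$, and give level $p-1$ to one box of another class.

For every $\La$ with this pattern, $\sigma+p|\overline{\La^0}|\le a_0-2+c$ and \eqref{adm} holds. Also $(*)$ applies to class $0$. The first pattern can fail to be rigid only if $a_0=n$ and the $n-2$ boxes of level $1$ are at most half of all boxes. This leaves $n=p=3$ with $c=2$, and $n=4$ with $p=c=2$, which are (E3) and (E4). The second pattern fails to be rigid only if $p=2$ and there is just one other nonempty class, of size $2$. This is (E4).

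{\it Case (iii): a move in $\mu^i$, $i\ne0$, with $h\ge1$.} Now $\mu^0=(a_0-h,h)$. Take $\La^0=(h)$ and $\La^m=(a_0-h)$, and give level $1$ to one box of class $i$. Then $\sigma=j$, and $(*)$ applies to class $i$. The pattern is rigid unless $\ep=0$, $p=a_i=2$, $a_0=2h$ and all other classes are empty. This is (E1) or (E4).

{\it Case (iv): a move in $\mu^i$, $i\ne0$, with $h\le0$.} Now $\mu^0=(a_0)$, and we take $\La^0$ with at most one row. Put $c=1$ if $\ep=1$. Otherwise take $c\in[p]$ with $c\equiv j\pmod p$. If $c<p$, give level $c$ to one box of class $i$; this pattern is rigid. If $c=p$, give level $1$ to one box of class $i$ and level $p-1$ to a second box. Choose the second box in class $i$ if $a_i\ge3$, and in another class if $a_i=2$. In all cases $\sigma=c\le j$, and $(*)$ applies to class $i$. As in Case (ii), rigidity fails only if $a_i=n=p=3$, or if $n=4$, $p=2$ and all class sizes are even. Since $p$ then divides $j$, these are (E3) and (E4).

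\smallskip
\noindent{\it The exceptional cases.} In (E1) we have $j=h+1$. The singular labels have $\mu^0=(h,h)$ and $\mu^i\in\{(2),(1,1)\}$. Suppose that a black vertex, with admissible representative $\La$, is adjacent to both. Then class $i$ has levels $\{0,1\}$, and $\La^0=(x,y)\subseteq(h,h)$. Condition \eqref{adm} reads $2h+1-x+y\le h+1$. So $\La^0=(h)$, and then $\La^m=(h)$ and $|C_\La|=2$. Both labels occur once in $Y^\La$. Since $\langle\mathsf p_2,s_{(2)}\rangle=-\langle\mathsf p_2,s_{(1,1)}\rangle$, formula \eqref{bformula} puts them in different eigenspaces of $C_\La$. This is a contradiction.

In (E2)--(E4), a pattern that is constant on each class gives an irreducible restriction, and so links nothing. We list the other patterns allowed by the congruence in \eqref{adm}, and compute the restrictions by \eqref{bformula}.
\begin{itemize}
\item In (E2), the two levels differ by $p/2$. The two eigenspaces restrict to $s_2$ and $s_{11}$.
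\item In (E3), the levels are $\{0,1,2\}$. The three eigenspaces restrict to $s_3+s_{111}$, $s_{21}$ and $s_{21}$.
\item In (E4) with one class of size $4$, the levels are $\{0,0,1,1\}$. The restrictions are $s_{31}+s_{211}$, $s_4+s_{22}$, $s_{31}$, $s_{22}+s_{1111}$ and $s_{211}$.
\item In (E4) with two classes of size $2$, each has levels $\{0,1\}$. The restrictions are $s_2\otimes s_2+s_{11}\otimes s_{11}$ and $s_2\otimes s_{11}+s_{11}\otimes s_2$.
\end{itemize}
In (E3) and (E4), all these $\La$ satisfy \eqref{adm} as soon as a singular label exists. In the third item, $(2,2)$ is then singular. The resulting linkage classes are those stated.
\end{proof}

\section{Bratteli diagram and Jucys-Murphy elements}\label{secbr}

The number $\tau_l(m)$ is nondecreasing in $l$. So if $n>\tau_l(m)$, the whole tower
$$\T_0(r,p,n)\subseteq\T_{\frac12}(r,p,n)\subseteq\cdots\subseteq\Tl$$
is semisimple. Call $\nu\in X_l(m)$ \emph{extremal} if $\|\nu\|>k-m$. Equivalently, $|\nu^0|=j(a)$, where $a=(|\nu^1|,\dots,|\nu^{m-1}|)$. If $n>\tau_l(m)$, then \eqref{big} shows that every $\nu\in\Xi_l$ is extremal.

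\begin{lemma}\label{extremal}
Let $p\ge2$, and let $\mu\in\Y_l(m)$ be admissible with $\bar\mu$ extremal. Then $L(\bar\mu)$ restricts to the irreducible $P^r_l(n)$-module $L(\bar\La)$, where
$$\La^0=(\mu^0_1),\qquad\La^i=\mu^i\ \ (0<i<m),\qquad\La^m=\overline{\mu^0},$$
and the other components of $\La$ are empty. In particular, $L(\bar\mu)$ is irreducible over $\T$.
\end{lemma}

\begin{proof}
Suppose that $\La$ is admissible and that $Y^\mu$ occurs in $Y^\La$. Then $\La^0_1\le\mu^0_1$. So \eqref{adm} gives
$$j=a_0-\mu^0_1\le a_0-\La^0_1\le\sigma+|\overline{\La^0}|\le\sigma+p|\overline{\La^0}|\le j.$$
Equality holds throughout. Thus $\La^0=(\mu^0_1)$, the other boxes of class $0$ have level $1$, and all boxes of other classes have level $0$. By Pieri's rule, $\La^m=\overline{\mu^0}$ and the multiplicity is one. Hence $Y^\mu$ and $Y^\La$ have the same multiplicity space in $\Vk$.
\end{proof}

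Write $\ct(\La)$ for the sum of the contents of all boxes of a tuple $\La$. In \cite[Lemma 7.1 and Theorem 7.4(a)]{MS} there is an element $Z_{l,r}\in P^r_l(n)$ whose coefficients are polynomials in $n$. It acts on $\Vk$ as a central element of $\C G_l(r,1)$ with eigenvalue $\ct(\La)$ on $Y^\La$. The Jucys-Murphy elements are the differences $Z_{l,r}-Z_{l-\frac12,r}$.

\begin{thm}\label{brat}
Let $l\ge\frac12$ and $n>\tau_l(m)$.
\begin{enumerate}[(a)]
\item Restriction from $\Tl$ to $\T_{l-\frac12}(r,p,n)$ is multiplicity free. The modules $L(\La,\chi)$ restrict by the rule of \cite[Corollary 6.6]{MS}. For $\nu\in\Xi_l$,
$$\Res L(\nu)=\bigoplus_{\nu'}L(\nu').$$
Here $\nu'\in X_{l-\frac12}(m)$ is either equal to $\nu$, or obtained from $\nu$ by removing one box if $\ep=0$, or by adding one box if $\ep=1$. Every summand is irreducible.
\item The element $Z_{l,r}$ is central in $\Tl$. It acts on $L(\La,\chi)$ by $\ct(\La)$. For $\nu\in\Xi_l$, it acts on $L(\nu)$ by
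$$\tfrac12(N-|\nu|)(N-|\nu|-1)+\ct(\nu)-\begin{cases}|\nu^0|,&\text{if }p=1,\\0,&\text{if }p\ge2.\end{cases}$$
Hence the Jucys-Murphy elements act diagonally on the Gelfand-Tsetlin basis, by the differences of these scalars along each path.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The modules $L(\La,\chi)$ are multiplicity spaces in $\Vk$. Their restriction is computed by Frobenius reciprocity from the multiplicity free branching rule for $L(r,p,n)\subseteq G(r,p,n)$ \cite[Theorem 4.12]{MS}. This is the proof of \cite[Corollary 6.6]{MS}, and it applies to the centralizer algebras for every $n$.

Apply the same rule to $G(m,1,n)$ with $n$ large, and delete the first row of the $0$-th component; for $m=1$ see \cite{HR}. This gives the displayed formula for the tonal modules $\Delta(\nu)$. Their characters are polynomials in the parameter. So the formula holds whenever both tonal algebras are semisimple, and in that case $L=\Delta$.

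The summands with $\nu'\in\Xi_{l-\frac12}$ are irreducible and distinct over the Tanabe algebra, by Theorem \ref{irr}. Suppose that $\nu'\notin\Xi_{l-\frac12}$. If $\ep=0$, then $|\nu'|+{\nu'}^0_1\le n-1$, while $|\nu|+\nu^0_1\ge n+1$. So the box was removed from the first row of $\nu^0$. If $\ep=1$, then $|\nu'|+{\nu'}^0_1\le n\le|\nu|+\nu^0_1$, so $\nu'=\nu$. In both cases there is at most one such $\nu'$, and it is extremal because $\nu$ is. It gives an irreducible module with label in $\Omega_{l-\frac12}$, by Lemma \ref{extremal} if $p\ge2$ and trivially if $p=1$.

(b) The scalar on $L(\La,\chi)$ comes from tensor space. Let $\nu\in\Xi_l$. Then $\nu$ is extremal, and $Z_{l,r}$ acts on $L(\nu)=\Delta(\nu)$ by a matrix whose entries are polynomials in the parameter. For every large value of the parameter, $\nu=\bar\mu$ with $\mu$ admissible. This matrix is then the scalar $\ct(\mu)$ if $p=1$. If $p\ge2$, it is the scalar $\ct(\La)$, with $\La$ as in Lemma \ref{extremal}. These are the stated polynomials, so the identity holds for all $n$. An element of a semisimple algebra that is scalar on every irreducible module is central.
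\end{proof}

\begin{remark}
The hypothesis on $n$ cannot be omitted from (b). In Example \ref{ex}(a), the element $Z_{2,3}$ acts by $-1$ and by $0$ on two irreducible modules of the same block, so it is not central. The centrality assertion of \cite[Theorem 7.4(b)]{MS} therefore needs a restriction on $n$ when $p>1$.
\end{remark}

\end{document}
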